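\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[UMD constants for large and small exponents]
{Exact and asymptotic values of UMD constants for large and small exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $q\in(1,\infty)$ the UMD$_p$ constant of $L^q$ is equal to
Burkholder's scalar constant $p^*-1$ as soon as $p$ is close enough to $1$ or to
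$\infty$. For an arbitrary nonzero UMD space $X$ we prove that
$\beta_{p,X}/(p^*-1)\to1$ as $p^*\to\infty$, and that
$\beta_{p,X}\le(p^*-1)\beta_{2,X}$ for all $p$, with an optimal factor. As
applications we obtain sharp bounds for a class of Fourier multipliers on
$L^p(\mathbb R^d;L^q)$, and we show that on each nonzero UMD space the ratio of the
norm of the Hilbert transform to the UMD constant tends to $2/\pi$.
\end{abstract}

\maketitle

\section{Introduction}

The UMD constant $\beta_{p,X}$ of a Banach space $X$ is the best constant in the
$L^p$-inequality for transforms of $X$-valued martingales by signs. It controls, and in
several cases equals, the norm of singular integrals on $L^p(\mathbb R^d;X)$ (see
\cite{GMS,HNVW,Y}). Very few of its values are known. Burkholder \cite{B84,B88} proved
that for a nonzero Hilbert space $H$
\begin{equation}\label{eq:Burk}
 \beta_{p,H}=p^*-1,\qquad p^*=\max(p,p'),\qquad \tfrac1p+\tfrac1{p'}=1.
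\end{equation}
By Fubini's theorem the same value is obtained for $X=L^p$, and by interpolation for
$X=L^q$ with $q$ between $2$ and $p$. It is an open problem to find $\beta_{p,L^q}$ for
the remaining pairs $(p,q)$; to our knowledge its value was not known for any of them.
Our main result solves this problem, for every $q$, outside a compact interval of
exponents $p$.

\begin{theorem}\label{thm:Lq}
For each $q\in(1,\infty)$ there exists $p_0(q)<\infty$ such that for every nonzero real
or complex space $L^q(S)$ and every $p\in(1,\infty)$ with $p^*\ge p_0(q)$,
\[
 \beta_{p,L^q(S)}=p^*-1 .
\]
\end{theorem}

The new cases are those in which $p$ and $q$ lie on opposite sides of $2$. For instance,
$\beta_{p,\ell^{3/2}}=p-1$ for all large $p$. Some restriction on $p$ is necessary, since
$\beta_{p,\ell^q}\ge q^*-1$ for all $p$ (Remark \ref{rem:threshold}). We do not find the
optimal $p_0(q)$, nor the value of the constant for the exponents that are left.

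The identity in Theorem \ref{thm:Lq} fails for all $p$ in the two-dimensional space
$\ell^\infty_2$ (Example \ref{ex:linfty}). Nevertheless it holds asymptotically in
\emph{every} UMD space, and so does the analogous identity for the norm $\hbar_{p,X}$ of
the Hilbert transform on $L^p(\mathbb R;X)$. In the scalar case this norm is
$\cot(\pi/2p^*)$, see \cite{Pich}.

\begin{theorem}\label{thm:asymp}
Let $X$ be a nonzero UMD space. Then, both as $p\to\infty$ and as $p\to1$,
\[
 \frac{\beta_{p,X}}{p^*-1}\to1,\qquad \frac{\hbar_{p,X}}{\cot(\pi/2p^*)}\to1 .
\]
\end{theorem}

The classical extrapolation argument (see \cite{B81} and \cite[Theorem 4.2.3]{HNVW})
gives $\beta_{p,X}\le Cp^*\beta_{2,X}$ with a large absolute constant $C$. Theorem
\ref{thm:asymp} says that the geometry of $X$ disappears from the leading term
altogether. It also gives $\hbar_{p,X}/\beta_{p,X}\to2/\pi$. This contrasts with the
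recent theorem of Lorist and van Neerven \cite{LvN} that, when $p$ is fixed and $X$
varies, the quadratic estimates between the two constants cannot be improved.

Our third result is the sharp form of the extrapolation from $p=2$. By \eqref{eq:Burk},
equality holds in it for Hilbert spaces.

\begin{theorem}\label{thm:extra}
For every UMD space $X$ and all $p\in(1,\infty)$ one has
$\beta_{p,X}\le(p^*-1)\beta_{2,X}$.
\end{theorem}

\medskip

Let us describe the proof of Theorem \ref{thm:Lq} for $q<2$ and large $p$. Let $g$ be a
transform of $f$. When $\|g\|$ first reaches a level $\lambda$, we freeze the norming
functional of $g$, and we keep it only until $\|g\|$ reaches $\lambda e^{L/p}$, where $L$
is a constant. The components of $f$ and $g$ along this functional form a differentially
subordinated scalar pair. The resulting $L^2$-inequalities, integrated over $\lambda$,
produce exactly the constant $p-1$. The transversal component of $g$ creates an error,
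while the transversal component of $f$ creates a gain, by strict convexity. Both are
measured by the same modular, and the error is smaller than the gain by a factor of order
$p^{1-q}$.

Several ingredients have a history. Integrating quadratic inequalities over levels is a
familiar device, see \cite{BMS,Garsia,Os}. The modulars are built from the shifted
$N$-functions used for the $q$-Laplace equation, see \cite{DE}. Theorem \ref{thm:asymp}
combines Burkholder's good-$\lambda$ method \cite{B73} with Pisier's renorming theorem
\cite{Pis}. Weak differential subordination, and the multiplier theorem applied in Section
\ref{sec:appl}, are due to Yaroslavtsev \cite{Y}.

\section{Preliminaries}

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. The norm of $L^p(\Omega;X)$
is denoted by $\|\cdot\|_p$.

\subsection{UMD Banach spaces}
For $p\in(1,\infty)$, $\beta_{p,X}$ is the least $\beta\in[0,\infty]$ such that
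\[
 \Bigl\|\sum_{j=1}^n\eps_jd_j\Bigr\|_p\le\beta\Bigl\|\sum_{j=1}^nd_j\Bigr\|_p
\]
for all martingale difference sequences $(d_j)_{j=1}^n$ in $L^p(\Omega;X)$ and all scalars
with $|\eps_j|=1$. The first term $d_1$ need not have mean zero, as one can multiply the
whole sequence by an independent random sign. The space $X$ is \emph{UMD} if
$\beta_{p,X}$ is finite for some, and then for all, $p$.

We use the following facts from \cite[Chapter 4]{HNVW}. One has
$\beta_{p,X}=\beta_{p',X^*}$. The constant is unchanged if only Paley--Walsh martingales
are tested. UMD spaces are superreflexive. Finally, by \eqref{eq:Burk},
$\beta_{p,X}\ge p^*-1$ whenever $X\ne\{0\}$.

\subsection{Continuous martingales}
All filtrations satisfy the usual conditions. For a continuous scalar martingale $M$ we
write $[M]$ for the quadratic variation of $M-M_0$; in the complex case this is the sum of
the quadratic variations of the real and imaginary parts. For a process $f$ we put
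$f^*=\sup_t\|f_t\|$.

Let $f,g$ be continuous martingales in a finite dimensional space $X$, with $g_0=0$. As in
\cite{Y}, $g$ is \emph{weakly differentially subordinated} to $f$ if
$[\langle f,x^*\rangle]-[\langle g,x^*\rangle]$ is a.s.\ nondecreasing for each
$x^*\in X^*$. This process is a Hermitian form in $x^*$, so the exceptional set can be
chosen independently of $x^*$. Hence, after a stopping time $\tau$, the same property
holds for bounded $\F_\tau$-measurable random functionals.

Let $W$ be a Brownian motion with its augmented natural filtration. Put $T_0=0$,
$T_j=\inf\{t>T_{j-1}:|W_t-W_{T_{j-1}}|=1\}$ and $r_j=W_{T_j}-W_{T_{j-1}}$. Given
$X$-valued functions $\phi_j=\phi_j(r_1,\dots,r_{j-1})$ and unimodular scalars $\eps_j$, set
\[
 f_t=\sum_{j=1}^n\phi_j\,(W_{t\wedge T_j}-W_{t\wedge T_{j-1}}),\qquad
 g_t=\sum_{j=1}^n\eps_j\phi_j\,(W_{t\wedge T_j}-W_{t\wedge T_{j-1}}).
\]
We call $(f,g)$ a \emph{transform pair}. These are bounded continuous martingales in a
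finite dimensional subspace of $X$, and $g$ is weakly differentially subordinated to $f$.
By the reduction to Paley--Walsh martingales, $\beta_{p,X}$ is the least constant in
$\|g_\infty\|_p\le\beta\|f_\infty\|_p$ over all transform pairs.

Let $\tau\le\sigma$ be stopping times, $A\in\F_\tau$, and let $x$ be a bounded
$\F_\tau$-measurable random vector. Then every transform pair satisfies
\begin{equation}\label{eq:local}
 \|\one_A(x+g_\sigma-g_\tau)\|_2\le\beta_{2,X}\|\one_A(x+f_\sigma-f_\tau)\|_2 .
\end{equation}
To see this, apply the UMD inequality to the sequence consisting of $\one_Ax$ and
$\one_A(f_{S_j}-f_{S_{j-1}})$, $1\le j\le n$, where $S_j=(T_j\vee\tau)\wedge\sigma$.

\subsection{Two scalar lemmas}
Let $p>2$ and $t_0=1-1/p$. For $0\le z\le m$ define
\[
 b(z,m)=m^{p-2}(m-z)^2+\frac2{p-1}\,m^{p-1}(z-t_0m).
\]

\begin{lemma}\label{lem:major}
Let $A_p=\frac12p^3t_0^p$. For $0\le z\le m$ and $x\ge0$,
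\begin{equation}\label{eq:major}
 z^p-(p-1)^px^p\le A_p\bigl(b(z,m)-m^{p-2}x^2\bigr).
\end{equation}
If $p\ge8$, then this remains true with $x^2$ on the right-hand side replaced by
\begin{equation}\label{eq:R}
 R(x,m)=x^2+\frac{m^2}{2p^2}\one_{\{x\le m/(2p)\}} .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume $m=1$. Expanding around $t_0$ gives
\[
 A_p\bigl(b(z,1)-x^2\bigr)=pt_0^{p-1}(z-t_0)+A_p(z-t_0)^2+A_p(p^{-2}-x^2).
\]
By Bernoulli's inequality $t_0^{p-1}\ge1/p$, so $A_p\ge p(p-1)/2$. Taylor's formula on
$[0,1]$ now yields
\[
 z^p\le t_0^p+pt_0^{p-1}(z-t_0)+A_p(z-t_0)^2 .
\]
The convexity of $s\mapsto s^{p/2}$ yields
\begin{equation}\label{eq:tangent}
 (p-1)^px^p=t_0^p(p^2x^2)^{p/2}\ge t_0^p+A_p(x^2-p^{-2}).
\end{equation}
Subtracting, we get \eqref{eq:major}. If $p\ge8$ and $x\le1/(2p)$, then the right-hand side
of \eqref{eq:tangent} is at most $t_0^p(1-3p/8)\le-A_p/(2p^2)$, while the left-hand side is
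nonnegative. This proves the second assertion.
\end{proof}

\begin{lemma}\label{lem:window}
Let $\kappa>1$ and put
\[
 \rho=\frac{2(\kappa-1)}{\kappa^{p-1}-1},\qquad \omega=\frac{1-\kappa^{2-p}}{p-2},\qquad
 Q_\lambda(z)=(z-\lambda)^2+\rho\lambda(z-\lambda).
\]
Then $0<\rho\le2/(p-1)$, and for $0\le z\le m$,
\begin{equation}\label{eq:window}
 \int_0^{m/\kappa}Q_\lambda(\kappa\lambda)\lambda^{p-3}\ud\lambda
 +\int_{m/\kappa}^mQ_\lambda(z)\lambda^{p-3}\ud\lambda=\omega\,b(z,m).
\end{equation}
Moreover,
\begin{equation}\label{eq:full}
 \int_0^m(z-\lambda)^2\lambda^{p-3}\ud\lambda=\frac{b(z,m)}{p-2}.
\end{equation}
\end{lemma}

\begin{proof}
The bound for $\rho$ is Bernoulli's inequality. Let $m=1$ and
$\omega_1=(1-\kappa^{1-p})/(p-1)$. Direct integration shows that the term
$\rho\lambda(z-\lambda)$ of $Q_\lambda$ contributes $\rho\omega_1(z-t_0)$ to the left-hand
side of \eqref{eq:window}, and that the term $(z-\lambda)^2$ contributes
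\[
 \omega\bigl((1-z)^2+2(z-t_0)\bigr)-2\omega_1(z-t_0).
\]
Since $(2-\rho)\omega_1=2\omega(p-2)/(p-1)$, the sum is $\omega\,b(z,1)$. Letting
$\kappa\to\infty$ gives \eqref{eq:full}.
\end{proof}

\section{Sharp extrapolation from the exponent two}

We start with Theorem \ref{thm:extra}, whose proof shows in the simplest form how the two
lemmas are used.

\begin{proof}[Proof of Theorem \ref{thm:extra}]
By duality we may assume $p>2$. Let $(f,g)$ be a transform pair and put
$\beta=\beta_{2,X}$, $Z=\|g_\infty\|$, $F=\|f_\infty\|$. The martingale
$z_t=\E(Z\,|\,\F_t)$ is continuous, because the filtration is Brownian. Let
$m=\sup_tz_t\ge Z$. For $\lambda>0$ let $\tau=\inf\{t:z_t\ge\lambda\}$ and
$A=\{\tau<\infty\}$. We claim that
\begin{equation}\label{eq:variance}
 \E\one_A(Z-\lambda)^2\le\beta^2\,\E\one_AF^2 .
\end{equation}

If $\lambda\le z_0$, then $A=\Omega$ and
\[
 \E(Z-\lambda)^2=\E Z^2-\lambda(2z_0-\lambda)\le\E Z^2\le\beta^2\E F^2 .
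\]
If $\lambda>z_0$, then $\E(Z\,|\,\F_\tau)=\lambda$ on $A$. The conditional expectation is
the best $\F_\tau$-measurable approximation in $L^2$, so
\[
 \E\one_A(Z-\lambda)^2\le\E\one_A\bigl(Z-\|g_\tau-f_\tau\|\bigr)^2
 \le\E\one_A\|f_\tau+g_\infty-g_\tau\|^2 .
\]
Now \eqref{eq:variance} follows from \eqref{eq:local} with $x=f_\tau$ and $\sigma=\infty$.

Note that $\{m>\lambda\}\subset A\subset\{m\ge\lambda\}$. Integrating
\eqref{eq:variance} against $\lambda^{p-3}\ud\lambda$ and using \eqref{eq:full}, we obtain
$\E b(Z,m)\le\E m^{p-2}(\beta F)^2$. By \eqref{eq:major},
$\E Z^p\le(p-1)^p\beta^p\,\E F^p$.
\end{proof}

\section{UMD constants of Lebesgue spaces}

In this section $r\in(1,2)$ is fixed and $\|\cdot\|$ is the norm of $\ell^r_N$. The
constants implied by $\lesssim$ and $\eqsim$ depend only on $r$.

\subsection{Modulars attached to a unit vector}
For $a\ge0$ and $t\in\mathbb K$ let
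\[
 \varphi(a,t)=\int_0^{|t|}(a+s)^{r-2}s\ud s .
\]
The integrand $\psi(s)$ is increasing, and
$\theta^{r-1}\psi(s)\le\psi(\theta s)\le\theta\psi(s)$ for $\theta\ge1$. Hence
$\varphi(a,\cdot)$ is convex, $\varphi(a,t)\eqsim(a+|t|)^{r-2}|t|^2$, and
\begin{equation}\label{eq:scaling}
 \theta^r\varphi(a,t)\le\varphi(a,\theta t)\le\theta^2\varphi(a,t),\qquad\theta\ge1 .
\end{equation}
In particular $\varphi(a,s+t)\le2\varphi(a,s)+2\varphi(a,t)$.

We need two more properties. First, for $w,t\in\mathbb K$,
\begin{equation}\label{eq:bregman}
 |w+t|^r-|w|^r-r|w|^{r-2}\Re(\bar wt)\eqsim\varphi(|w|,t),
\end{equation}
where the linear term is zero if $w=0$. This follows from Taylor's formula, since the
eigenvalues of the Hessian of $|z|^r$ lie between $r(r-1)|z|^{r-2}$ and $r|z|^{r-2}$, and
$\int_0^1(1-s)|w+st|^{r-2}\ud s\eqsim(|w|+|t|)^{r-2}$. Second, for $a,a'\ge0$,
\begin{equation}\label{eq:shift}
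 \varphi(a,t)\lesssim\varphi(a',t)+\varphi(a,a'-a).
\end{equation}
Indeed, if $a'\le2(a+|t|)$, then $a'+|t|\le3(a+|t|)$ and the first term suffices.
Otherwise $a'-a\ge|t|$ and the second term suffices.

Let $u\in\ell^r_N$ be a unit vector, and let $u^*(h)=\sum_i|u_i|^{r-2}\bar u_ih_i$ be its
norming functional. Define
\[
 \pi_uh=h-u^*(h)u,\qquad \Phi_u(h)=\sum_{i=1}^N\varphi(|u_i|,h_i),\qquad
 \Theta_u(h)=\|\pi_uh\|^2+\Phi_u(\pi_uh).
\]
Then $\|\pi_u\|\le2$, $\Phi_u(h)\le\|h\|^r$, and $\Phi_u(zu)=\varphi(1,z)\le|z|^2$ for
$z\in\mathbb K$. The function $\Theta_u$ is convex, and
\begin{equation}\label{eq:Theta}
 \Theta_u(h)\le\Theta_u(\theta h)\le\theta^2\Theta_u(h),\qquad\theta\ge1 .
\end{equation}

\begin{lemma}\label{lem:geom}
There is a constant $C_0=C_0(r)\ge1$ such that for all $N$, all unit vectors
$u,v\in\ell^r_N$ and all $h,y\in\ell^r_N$ the following hold.
\begin{enumerate}
\item[(i)] $\Theta_u(v)\le C_0\,(1-|u^*(v)|^2)$.
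\item[(ii)] If $|u^*(y)|\ge\frac12$ and $\|y\|\le2$, then
$\|y\|-|u^*(y)|\le C_0\,\Phi_u(\pi_uy)$.
\item[(iii)] $|u^*(h)|^2+\Theta_u(h)\le C_0\bigl(|v^*(h)|^2+\Theta_v(h)+1-|u^*(v)|\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $v$ by a unimodular scalar changes none of the statements, so we may assume
that $\alpha=u^*(v)\in[0,1]$. Summing \eqref{eq:bregman} with $w=u_i$ and $t=v_i-u_i$, we get
\begin{equation}\label{eq:angle}
 \Phi_u(v-u)\eqsim1-\alpha .
\end{equation}

(i) Since $\pi_uv=(v-u)+(1-\alpha)u$, we have
$\Phi_u(\pi_uv)\lesssim1-\alpha\le1-\alpha^2$. By H\"older's inequality, every
$k\in\ell^r_N$ satisfies
\[
 \|k\|^2\le\Bigl(\sum_i(|u_i|+|k_i|)^{r-2}|k_i|^2\Bigr)(1+\|k\|)^{2-r}.
\]
With $k=\pi_uv$ this gives $\|\pi_uv\|^2\lesssim\Phi_u(\pi_uv)$.

(ii) Let $\zeta=u^*(y)$ and sum \eqref{eq:bregman} with $w=\zeta u_i$ and $t=(\pi_uy)_i$.
The linear terms add up to zero, because $u^*(\pi_uy)=0$. As $\frac12\le|\zeta|\le2$, we get
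\[
 \|y\|-|\zeta|\lesssim\|y\|^r-|\zeta|^r\eqsim\Phi_u(\pi_uy).
\]

(iii) We have $\|h\|^2\le2|v^*(h)|^2+2\|\pi_vh\|^2$, and this controls $|u^*(h)|^2$ and
$\|\pi_uh\|^2$. Furthermore,
\begin{align*}
 \Phi_u(\pi_uh)&\lesssim\Phi_u(h)+|u^*(h)|^2,\\
 \Phi_u(h)&\lesssim\Phi_v(h)+\Phi_u(v-u),\\
 \Phi_v(h)&\lesssim\Phi_v(\pi_vh)+|v^*(h)|^2 .
\end{align*}
The middle line follows from \eqref{eq:shift} and $\bigl||v_i|-|u_i|\bigr|\le|v_i-u_i|$.
It remains to apply \eqref{eq:angle}.
\end{proof}

We enlarge $C_0$ so that the next lemma holds with the same constant.

\begin{lemma}\label{lem:Phi}
Let $M,M'$ be bounded continuous scalar martingales with $M'_0=0$ and
$[M']_\infty\le[M]_\infty$. Then for each $a\ge0$,
\[
 \E\varphi(a,M'_\infty)\le C_0\,\E\varphi(a,M_\infty).
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi(a,\cdot)$. By \eqref{eq:scaling}, $\varphi(2t)\le4\varphi(t)$ for
all $a$. We apply the Burkholder--Davis--Gundy inequality for moderate functions
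\cite[Theorem IV.4.10]{RY}, whose constants depend only on this doubling constant, to the
real and imaginary parts. It gives
\[
 \E\varphi(M'_\infty)\lesssim\E\varphi([M']_\infty^{1/2})\le\E\varphi([M]_\infty^{1/2})
 \lesssim\E\varphi(M^*).
\]
By Doob's inequality, $s\,\P(M^*>2s)\le\E|M_\infty|\one_{\{|M_\infty|>s\}}$. Also
$\psi(s)\le(s/t)^{r-1}\psi(t)$ for $s\le t$, and $t\psi(t)\le2\varphi(t)$. Therefore
\[
 \tfrac14\E\varphi(M^*)\le\E\varphi(M^*/2)
 \le\E|M_\infty|\int_0^{|M_\infty|}\frac{\psi(s)}s\ud s
 \le\frac2{r-1}\E\varphi(M_\infty).\qedhere
\]
\end{proof}

\subsection{The main inequality}
The following statement is more general than what Theorem \ref{thm:Lq} requires.

\begin{theorem}\label{thm:main}
For each $r\in(1,2)$ there exists $p_1(r)$ with the following property. Let $p\ge p_1(r)$
and $N\ge1$. Let $f,g$ be bounded continuous $\ell^r_N$-valued martingales such that
$g_0=0$ and $g$ is weakly differentially subordinated to $f$. Then
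\[
 \|g_\infty\|_p\le(p-1)\|f_\infty\|_p .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: parameters.} Put
\[
 \delta=\frac1{32C_0},\qquad L=2\log\frac{C_0}\delta,\qquad\kappa=e^{L/p}.
\]
Let $\rho$, $\omega$, $Q_\lambda$ be as in Lemma \ref{lem:window}, and set
$\eps=2(\kappa-1)+\rho+C_0/p^2$. For fixed $r$ we have $\eps=O(1/p)$. Since $r>1$, there
is $p_1(r)\ge8$ such that for $p\ge p_1(r)$
\begin{equation}\label{eq:param}
 \eps\le\tfrac12,\qquad C_0^2\,\eps\,p^{2-r}\le\delta .
\end{equation}
Fix such a $p$. Then $\kappa\le2$ and $\kappa^{p-2}\ge e^{L/2}=C_0/\delta$.

Write $m=g^*$, $Z=\|g_\infty\|$, $F=\|f_\infty\|$. For $\lambda>0$ let
$\tau_\lambda=\inf\{t:\|g_t\|\ge\lambda\}$. On $\{\tau_\lambda<\infty\}$ the vector
$u_\lambda=g_{\tau_\lambda}/\lambda$ has norm one, and we define
\[
 H_\lambda=|u_\lambda^*(f_{\tau_\lambda})|^2
 +\delta\Bigl(\frac\lambda p\Bigr)^2\Theta_{u_\lambda}\Bigl(\frac{p f_{\tau_\lambda}}\lambda\Bigr),
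 \qquad h(\lambda)=\E\one_{\{\tau_\lambda<\infty\}}H_\lambda .
\]
Since $f$ and $g$ are bounded and $\Phi_u(k)\le\|k\|^r$, the function $h$ is bounded and
vanishes for large $\lambda$.

\smallskip
\emph{Step 2: an inequality at one level.} Fix $\lambda>0$ and abbreviate
\[
 \mu=\lambda/p,\qquad\tau=\tau_\lambda,\qquad\sigma=\tau_{\kappa\lambda},\qquad
 u=u_\lambda,\qquad\E_\lambda[\,\cdot\,]=\E[\one_{\{\tau<\infty\}}\,\cdot\,].
\]
On $\{\tau<\infty\}$ put
\[
 \xi=u^*(f_\sigma),\qquad\zeta=u^*(g_\sigma),\qquad D=\|g_\sigma\|-|\zeta|\ge0 .
\]
At time $\tau$ we have $u^*(g_\tau)=\lambda$ and $\pi_ug_\tau=0$. Optional stopping and
subordination for the functional $u^*$ give
\begin{equation}\label{eq:radial}
 \E_\lambda[\Re\zeta-\lambda]=0,\qquad
 \E_\lambda|\zeta-\lambda|^2\le\E_\lambda\bigl[|\xi|^2-|u^*(f_\tau)|^2\bigr].
\end{equation}
Each coordinate of $\pi_u$ is also an $\F_\tau$-measurable functional. We apply Lemma
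\ref{lem:Phi} conditionally on $\F_\tau$, on the time interval $[\tau,\sigma]$, and sum
over the coordinates. Together with \eqref{eq:scaling} this gives
\begin{equation}\label{eq:transversal}
 \E_\lambda\Phi_u(\pi_ug_\sigma/\lambda)\le C_0\,\E_\lambda\Phi_u(\pi_uf_\sigma/\lambda)
 \le C_0\,p^{-r}\,\E_\lambda\Theta_u(f_\sigma/\mu).
\end{equation}
Finally, by the convexity of $\Theta_u$,
\begin{equation}\label{eq:jensen}
 \E_\lambda\Theta_u(f_\tau/\mu)\le\E_\lambda\Theta_u(f_\sigma/\mu).
\end{equation}

We next prove the pointwise estimate
\begin{equation}\label{eq:pointwise}
 Q_\lambda(\|g_\sigma\|)+\frac{C_0\mu^2D}\lambda
 \le|\zeta-\lambda|^2+\rho\lambda(\Re\zeta-\lambda)
 +C_0\,\eps\lambda^2\Phi_u(\pi_ug_\sigma/\lambda).
\end{equation}
Since $|\zeta-\lambda|^2=(|\zeta|-\lambda)^2+2\lambda(|\zeta|-\Re\zeta)$ and $\rho\le2$,
the sum of the first two terms on the right is at least $Q_\lambda(|\zeta|)$. Moreover,
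\[
 Q_\lambda(\|g_\sigma\|)+\frac{C_0\mu^2D}\lambda-Q_\lambda(|\zeta|)=DB,\qquad
 B=\|g_\sigma\|+|\zeta|-2\lambda+\rho\lambda+\frac{C_0\lambda}{p^2}.
\]
Recall that $|\zeta|\le\|g_\sigma\|\le\kappa\lambda$. If $|\zeta|<\lambda/2$, then
$B\le(\eps-\frac12)\lambda\le0$. If $|\zeta|\ge\lambda/2$, then $B\le\eps\lambda$, and
Lemma \ref{lem:geom}(ii) with $y=g_\sigma/\lambda$ gives
$D\le C_0\lambda\Phi_u(\pi_ug_\sigma/\lambda)$. In both cases \eqref{eq:pointwise} follows.

Apply $\E_\lambda$ to \eqref{eq:pointwise}. By \eqref{eq:transversal} and
\eqref{eq:param}, the last term contributes at most
$\delta\mu^2\E_\lambda\Theta_u(f_\sigma/\mu)$. We use \eqref{eq:radial}, and then add
$\delta\mu^2$ times \eqref{eq:jensen}. The result is
\begin{equation}\label{eq:level}
 \E_\lambda\Bigl[Q_\lambda(\|g_\sigma\|)+\frac{C_0\mu^2D}\lambda\Bigr]+h(\lambda)
 \le\E_\lambda G,\qquad G=|\xi|^2+2\delta\mu^2\Theta_u(f_\sigma/\mu).
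\end{equation}

\smallskip
\emph{Step 3: estimates for $G$.} Suppose first that $\sigma<\infty$. Then
$v=u_{\kappa\lambda}=g_\sigma/(\kappa\lambda)$ is a unit vector and
$1-|u^*(v)|=D/(\kappa\lambda)$. Lemma \ref{lem:geom}(iii), applied to $f_\sigma/\mu$, gives
\[
 G\le C_0\bigl(|v^*(f_\sigma)|^2+\mu^2\Theta_v(f_\sigma/\mu)\bigr)+\frac{C_0\mu^2D}\lambda .
\]
By \eqref{eq:Theta} we have
$\mu^2\Theta_v(f_\sigma/\mu)\le(\kappa\mu)^2\Theta_v(f_\sigma/(\kappa\mu))$. Thus
\begin{equation}\label{eq:switch}
 G\le\frac{C_0}\delta H_{\kappa\lambda}+\frac{C_0\mu^2D}\lambda
 \qquad\text{on }\{\sigma<\infty\}.
\end{equation}

Suppose now that $\tau<\infty=\sigma$, so that $\lambda\le m\le\kappa\lambda$ and
$f_\sigma=f_\infty$. If $F>m/(2p)$, then $\mu\le2F$. By \eqref{eq:Theta} and Lemma
\ref{lem:geom}(i),
\[
 \mu^2\Theta_u(f_\infty/\mu)\le4F^2\Theta_u(f_\infty/F)\le4C_0(F^2-|\xi|^2).
\]
As $8C_0\delta\le1$, we get $G\le F^2$. If $F\le m/(2p)$, then $F\le\mu$. Hence
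$\Theta_u(f_\infty/\mu)\le4+2^r\le8$, and $G\le F^2+16\delta\mu^2\le F^2+m^2/(2p^2)$. In
the notation of \eqref{eq:R},
\begin{equation}\label{eq:terminal}
 G\le R(F,m)\qquad\text{on }\{\tau<\infty=\sigma\}.
\end{equation}

\smallskip
\emph{Step 4: integration over the levels.} Insert \eqref{eq:switch} and
\eqref{eq:terminal} into \eqref{eq:level}. The term containing $D$ cancels on
$\{\sigma<\infty\}$, and can be dropped elsewhere. We obtain
\[
 \E\one_{\{\tau_\lambda<\infty\}}Q_\lambda(\|g_{\tau_{\kappa\lambda}}\|)+h(\lambda)
 \le\frac{C_0}\delta h(\kappa\lambda)
 +\E\one_{\{\tau_\lambda<\infty=\tau_{\kappa\lambda}\}}R(F,m).
\]
We integrate this against $\lambda^{p-3}\ud\lambda$. The terms containing $h$ may be
discarded, because
\[
 \frac{C_0}\delta\int_0^\infty h(\kappa\lambda)\lambda^{p-3}\ud\lambda
 =\frac{C_0}\delta\kappa^{2-p}\int_0^\infty h(\lambda)\lambda^{p-3}\ud\lambda
 \le\int_0^\infty h(\lambda)\lambda^{p-3}\ud\lambda<\infty .
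\]
For $\lambda<m/\kappa$ we have $\|g_{\tau_{\kappa\lambda}}\|=\kappa\lambda$. For
$m/\kappa<\lambda<m$ we have $\tau_\lambda<\infty=\tau_{\kappa\lambda}$ and
$\|g_{\tau_{\kappa\lambda}}\|=Z$. For $\lambda>m$ we have $\tau_\lambda=\infty$. Hence
Fubini's theorem and \eqref{eq:window} yield
\[
 \omega\,\E b(Z,m)\le\omega\,\E m^{p-2}R(F,m).
\]
By the second assertion of Lemma \ref{lem:major}, $\E Z^p\le(p-1)^p\,\E F^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lq}]
Only the upper bound needs proof. A Paley--Walsh martingale takes finitely many values, and
these can be approximated by simple functions. So it suffices to consider $\ell^q_N$, with
a threshold independent of $N$. By duality we may assume that $p>2$.

If $q<2$, apply Theorem \ref{thm:main} to transform pairs. If $2\le q\le p$, then each
martingale transform has norm at most $p-1$ on the complex spaces $L^p(\Omega;\ell^2_N)$ and
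$L^p(\Omega;\ell^p_N)$, by \eqref{eq:Burk} and Fubini's theorem. Complex interpolation gives
the same bound on $L^p(\Omega;\ell^q_N)$, and the real case follows by restriction. Thus for
$q\neq2$ one can take $p_0(q)=\max\{q^*,p_1(\min(q,q'))\}$.
\end{proof}

\begin{remark}\label{rem:threshold}
Let $f$ be a scalar Paley--Walsh martingale on the group $\Gamma=\{-1,1\}^n$. Then
$\tilde f_j(w)=f_j(w\,\cdot)$ is an $L^q(\Gamma)$-valued martingale. The pointwise norms of
$\tilde f_n$ and of its transform are constant, and equal the $L^q$-norms of $f_n$ and of
its transform. Hence $\beta_{p,\ell^q}\ge q^*-1$ for every $p$, and so necessarily
$p_0(q)\ge q^*$.
\end{remark}

\section{General UMD spaces}

\subsection{Smooth norms}
Let $s\in(1,2]$. A norm is called \emph{$s$-smooth} if for some $K\ge0$
\begin{equation}\label{eq:smooth}
 \|y+h\|^s+\|y-h\|^s\le2\|y\|^s+K\|h\|^s,\qquad y,h\in X .
\end{equation}
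Let $y\ne0$ and let $y^*$ be its norming functional. By convexity,
\begin{align*}
 \|y-h\|^s&\ge\|y\|^s-s\|y\|^{s-1}\Re\langle h,y^*\rangle,\\
 \|y+h\|^s&\ge\|y\|^s+s\|y\|^{s-1}(\|y+h\|-\|y\|).
\end{align*}
Inserting these into \eqref{eq:smooth}, we get
\begin{equation}\label{eq:linearize}
 \|y+h\|\le\|y\|+\Re\langle h,y^*\rangle+K\|y\|^{1-s}\|h\|^s .
\end{equation}

\begin{prop}\label{prop:goodlambda}
Assume \eqref{eq:smooth} and let $c,\gamma>0$. Let $f,g$ be bounded continuous martingales
in a finite dimensional subspace of $X$, with $g_0=0$. Suppose that the following hold for
all stopping times $\tau\le\sigma$ and all $A\in\F_\tau$ with $A\subset\{\tau<\infty\}$.
\begin{enumerate}
\item[(a)] $\|\one_A(g_\sigma-g_\tau)\|_2\le\gamma\|\one_A(f_\sigma-f_\tau)\|_2$.
\item[(b)] If $\eta>0$ and $\|f_t\|\le\eta$ on $A$ for $\tau\le t\le\sigma$, and if $y^*$ is
an $\F_\tau$-measurable functional of norm at most one, then for all $\theta>0$
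\[
 \P\Bigl(A\cap\Bigl\{\sup_{\tau\le t\le\sigma}\Re\langle g_t-g_\tau,y^*\rangle\ge\theta\Bigr\}\Bigr)
 \le5e^{-c\theta/\eta}\,\P(A).
\]
\end{enumerate}
Then there are $C$ and $p_2$, depending only on $s,K,c,\gamma$, such that
\[
 \|g_\infty\|_p\le\Bigl(\frac pc+Cp^{1/s}\Bigr)\|f_\infty\|_p,\qquad p\ge p_2 .
\]
\end{prop}

\begin{proof}
Put $\delta=p^{-1/s}$ and $\eps=K(4c\gamma)^s\delta^{s-1}$, and let $p$ be so large that
$\eps\le\frac12$. Define $\eta>0$ by
\[
 c(1-\eps)\delta/\eta=p\delta+\log18 .
\]
Then $1/\eta=p/c+O(p^{1/s})$. Fix $\lambda>0$ and let
\begin{gather*}
 \tau=\inf\{t:\|g_t\|\ge\lambda\},\qquad
 \sigma=\inf\{t\ge\tau:\|f_t\|>\eta\lambda\},\\
 A=\{\tau<\infty,\ \|f_\tau\|\le\eta\lambda\}.
\end{gather*}
On $A$, put $\Delta_t=g_{t\wedge\sigma}-g_\tau$ for $t\ge\tau$.

We first derive a crude tail estimate for $\Delta^*$. Let $\rho_0=\tau$, and let
$\rho_{k+1}$ be the first time after $\rho_k$ at which
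$\|\Delta_t-\Delta_{\rho_k}\|=4\gamma\eta\lambda$. Put $A_k=A\cap\{\rho_k<\infty\}$. On $A$,
the increments of $f$ within $[\tau,\sigma]$ are bounded by $2\eta\lambda$. So (a), applied
on $A_k$ between $\rho_k\wedge\sigma$ and $\rho_{k+1}\wedge\sigma$, gives
$\P(A_{k+1})\le\frac14\P(A_k)$. Consequently
\begin{equation}\label{eq:crude}
 \P(A\cap\{\Delta^*\ge\theta\})\le4e^{-\theta/(4\gamma\eta\lambda)}\,\P(A),\qquad\theta>0 .
\end{equation}

Let $y^*$ be the norming functional of $g_\tau$. Suppose that $g^*>(1+\delta)\lambda$ and
$f^*\le\eta\lambda$. Then $A$ occurs and $\sigma=\infty$. By \eqref{eq:linearize}, at least
one of the inequalities
\[
 \Delta^*\ge4c\gamma\delta\lambda,\qquad
 \sup_t\Re\langle\Delta_t,y^*\rangle\ge(1-\eps)\delta\lambda
\]
holds. By \eqref{eq:crude} and (b),
\[
 \P\bigl(g^*>(1+\delta)\lambda,\ f^*\le\eta\lambda\bigr)
 \le9e^{-c(1-\eps)\delta/\eta}\,\P(A)\le\tfrac12(1+\delta)^{-p}\,\P(g^*\ge\lambda).
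\]
Integration against $p\lambda^{p-1}\ud\lambda$ gives
$\frac12(1+\delta)^{-p}\,\E(g^*)^p\le\eta^{-p}\,\E(f^*)^p$. By Doob's inequality,
\[
 \|g_\infty\|_p\le2^{1/p}(1+\delta)\,p'\,\eta^{-1}\|f_\infty\|_p .
\]
Since $p\delta=p^{1-1/s}\le p^{1/s}$, the constant is $p/c+O(p^{1/s})$.
\end{proof}

\begin{theorem}\label{thm:rate}
Let $X$ be a UMD space with an $s$-smooth norm. Then, as $p\to\infty$,
\[
 \beta_{p,X}\le p+O(p^{1/s}),\qquad\hbar_{p,X}\le\frac2\pi\,p+O(p^{1/s}).
\]
\end{theorem}

\begin{proof}
Let $(f,g)$ be a transform pair. Condition (a) holds with $\gamma=\beta_{2,X}$ by
\eqref{eq:local}. We check (b) with $c=1$. On $A$, for $\tau\le t\le\sigma$, put
\[
 M_t=\langle f_t,y^*\rangle/\eta,\qquad N_t=\Re\langle g_t-g_\tau,y^*\rangle/\eta,\qquad
 S_t=\sup_{\tau\le t'\le t}N_{t'} .
\]
Then $|M|\le1$ and $\mathrm d[N]\le\mathrm d[M]$. The process
\[
 e^{S}\bigl((N-S+1)^2+1-|M|^2\bigr)
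\]
is nonnegative and is at most $2$ at time $\tau$. Since $S$ increases only when $N=S$,
It\^o's formula shows that its finite variation part is
$e^S(\mathrm d[N]-\mathrm d[M]-|M|^2\,\mathrm dS)$. So it is a supermartingale. It is at
least $e^S$ whenever $N=S$. Therefore $\P(A\cap\{S_\sigma\ge a\})\le2e^{-a}\P(A)$ for $a>0$,
which gives (b). The first assertion now follows from Proposition \ref{prop:goodlambda}.

By transference, $\hbar_{p,X}$ is the norm of the conjugate function operator on
$L^p(\mathbb T;X)$, see \cite[Chapter 5]{HNVW}. Let $U$ be the harmonic extension of an
$X$-valued trigonometric polynomial, and let $V$ be its conjugate, with $V(0)=0$. Let $B$ be
a planar Brownian motion started at $0$ and stopped on the unit circle. Put $f=U(B)$ and
$g=V(B)$. Then
\[
 \mathrm df=U_x\,\mathrm dB^1+U_y\,\mathrm dB^2,\qquad
 \mathrm dg=-U_y\,\mathrm dB^1+U_x\,\mathrm dB^2 .
\]
For any two stochastic integrals related in this way, the $L^2$-norm of the second is at
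most $\beta_{2,X}^2$ times that of the first. This is Garling's decoupling argument
\cite{Gar}; see also \cite[Proposition 5.2]{Y}. Applied to the integrands multiplied by
$\one_A\one_{(\tau,\sigma]}$, it gives (a).

To check (b), define $N$ as before and let $M=\Re\langle f,y^*\rangle/\eta$. By the
Cauchy--Riemann equations, $[M]=[N]$ and $[M,N]=0$ after time $\tau$. Let $\ell>1$ and $a>0$.
The function
\[
 (x,y)\mapsto\frac2\pi\arctan\frac{\cos(\pi x/2\ell)}{\sinh(\pi(a-y)/2\ell)}
\]
is harmonic and takes values in $[0,1]$ on $\{|x|<\ell,\ y<a\}$, and it has boundary value
$1$ on $\{|x|<\ell,\ y=a\}$. We apply optional stopping to its composition with $(M,N)$ and
let $\ell\downarrow1$. Conditionally on $A$, the probability that $N$ reaches $a$ is then at
most
\[
 \min\Bigl\{1,\frac2{\pi\sinh(\pi a/2)}\Bigr\}\le5e^{-\pi a/2}.
\]
Thus (b) holds with $c=\pi/2$, and Proposition \ref{prop:goodlambda} gives the second
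assertion.
\end{proof}

\subsection{Arbitrary norms}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Since $\beta_{p,X}=\beta_{p',X^*}$ and $\hbar_{p,X}=\hbar_{p',X^*}$, it suffices to let
$p\to\infty$. The scalar case shows that both ratios are at least $1$.

The space $X$ is superreflexive. By Pisier's theorem \cite{Pis} it has an equivalent norm
$|\cdot|\ge\|\cdot\|$ which is $s$-smooth for some $s\in(1,2]$. In the complex case we make
this a complex norm by averaging $|e^{i\theta}x|^s$ over $\theta$. For $n\ge1$ define
\[
 \|x\|_{(n)}=\inf\bigl\{(\|y\|^s+n^s|z|^s)^{1/s}:x=y+z\bigr\}.
\]
By H\"older's inequality,
\[
 \|x\|_{(n)}\le\|x\|\le a_n\|x\|_{(n)},\qquad a_n=(1+n^{-s'})^{1/s'}.
\]
Using the decompositions $x\pm h=y+(z\pm h)$, we see that $\|\cdot\|_{(n)}$ is $s$-smooth,
with a constant depending on $n$. Theorem \ref{thm:rate}, applied to this norm, yields
\[
 \limsup_{p\to\infty}\frac{\beta_{p,X}}p\le a_n,\qquad
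 \limsup_{p\to\infty}\frac{\hbar_{p,X}}p\le\frac2\pi\,a_n .
\]
Let $n\to\infty$ and use $\cot(\pi/2p)\sim2p/\pi$.
\end{proof}

The next example shows that Theorem \ref{thm:Lq} does not extend to all UMD spaces.

\begin{example}\label{ex:linfty}
We have $\beta_{p,\ell^\infty_2}>p^*-1$ for every $p\in(1,\infty)$. Indeed, scalar martingale
transforms are not uniformly bounded on $L^\infty$. So there is a finite mean zero martingale
with final value $|\phi|\le1$, and a transform of it with final value $\chi$, such that
$c=\P(|\chi|\ge p^*)>0$.

Let $f$ and $g$ be the final values of any finite scalar martingale and of a transform of
it, independent of $(\phi,\chi)$, with $\|f\|_p=1$. Run this martingale in the first
coordinate. Then run $|f|$ times the martingale of $\phi$ in the second coordinate. The
resulting $\ell^\infty_2$-valued martingale has $L^p$-norm $1$, and its transform satisfies
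\[
 \E\max(|g|,|f||\chi|)^p\ge\E|g|^p+c\,\E\bigl((p^*)^p|f|^p-|g|^p\bigr)_+
 \ge\E|g|^p+c\bigl((p^*)^p-(p^*-1)^p\bigr).
\]
Now let $\|g\|_p$ approach $p^*-1$.
\end{example}

\section{Fourier multipliers and the Hilbert transform}\label{sec:appl}

Let $\nu$ be a L\'evy measure on $\mathbb R^d$ and $\mu$ a finite positive measure on the unit
sphere. Let $\phi$ and $\chi$ be Borel functions of modulus at most one. Ba\~nuelos,
Bielaszewski and Bogdan \cite{BBB} studied the Fourier multiplier $T_m$ with symbol
\[
 m(\xi)=\frac{\int(1-\cos\xi\cdot z)\phi(z)\,\nu(\mathrm dz)
 +\int(\xi\cdot\theta)^2\chi(\theta)\,\mu(\mathrm d\theta)}
 {\int(1-\cos\xi\cdot z)\,\nu(\mathrm dz)+\int(\xi\cdot\theta)^2\,\mu(\mathrm d\theta)},
\]
where $m=0$ when the denominator vanishes. Yaroslavtsev \cite[Theorem 4.1]{Y} proved that its
norm on $L^p(\mathbb R^d;X)$ is at most $\beta_{p,X}$ for every complex UMD space $X$. The
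class contains the combination $R_1^2-R_2^2$ of Riesz transforms in the plane, whose norm on
scalar $L^p(\mathbb R^2)$ is $p^*-1$ by \cite{GMS}. Combining these facts with Theorems
\ref{thm:Lq} and \ref{thm:asymp}, we obtain the following.

\begin{cor}
Let $X$ be a nonzero complex UMD space.
\begin{enumerate}
\item[(i)] If $X$ is a closed subspace of an $L^q$-space, $1<q<\infty$, and $p^*\ge p_0(q)$,
then $\|T_m\|_{\mathcal L(L^p(\mathbb R^d;X))}\le p^*-1$ for all $d$ and all $m$ as above.
Equality holds for $R_1^2-R_2^2$.
\item[(ii)] In general, $\|T_m\|_{\mathcal L(L^p(\mathbb R^d;X))}\le(1+o(1))p^*$ as
$p^*\to\infty$, uniformly in $d$ and $m$.
\end{enumerate}
\end{cor}

Finally, Theorem \ref{thm:asymp} compares the two constants which characterize the UMD
property.

\begin{cor}
For every nonzero UMD space $X$,
\[
 \lim_{p\to1}\frac{\hbar_{p,X}}{\beta_{p,X}}
 =\lim_{p\to\infty}\frac{\hbar_{p,X}}{\beta_{p,X}}=\frac2\pi .
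\]
In particular, $\frac12\beta_{p,X}\le\hbar_{p,X}\le\beta_{p,X}$ for all $p$ outside a compact
subinterval of $(1,\infty)$ which depends on $X$.
\end{cor}

\end{document}
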